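\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\cu{\underline{C}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\homm{\operatorname{Hom}}
\newcommand\imm{\operatorname{Im}}
\newcommand\modc{\operatorname{Mod}\underline{C}}
\newcommand\rmod{R\text{-}\mathrm{mod}}
\newcommand\z{\mathbb{Z}}
\newcommand\qz{\mathbb{Q}/\mathbb{Z}}

\begin{document}

\title{A short proof of the Nullstellensatz\\ for triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Sosnilo proved that a set $E$ of objects of a small $R$-linear triangulated category $\cu$ is the set of zeros of an $R$-linear cohomological functor $\cu^{op}\to\rmod$ exactly when $E$ is closed under extensions and retracts. We prove this theorem in less than a page. To separate an object $Y$ from $E$, we divide $\cu(-,Y)$ by the morphisms that factor through $E$ and take the injective hull of the quotient. One application of the octahedral axiom shows that this hull vanishes on $E$. The argument treats all $\cu$ and all commutative rings $R$ at once, with no reduction to a countable case.
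\end{abstract}

\tableofcontents

\section*{Introduction}

The objects killed by a cohomological functor on a triangulated category form a class that is closed under extensions and retracts. The Nullstellensatz of Bondarko and Sosnilo says that in a small category every class with these two properties arises in this way. The purpose of this paper is to give a short proof of their result, in its original generality.

\begin{theo}[{\cite[Theorem 0.1]{bs}}]\label{main}
Let $R$ be a commutative unital ring and $\cu$ a small $R$-linear triangulated category. Suppose that $E\subset\obj\cu$ is extension-closed and Karoubi-closed, and that $Y$ is an object of $\cu$ outside $E$. Then some $R$-linear cohomological functor $F^Y:\cu^{op}\to\rmod$ vanishes on $E$ and does not vanish at $Y$.
\end{theo}

Taking a product over $Y$ gives a single functor whose set of zeros is $E$ (see Corollary \ref{single} below). In \cite[Corollary 0.2]{bs} the theorem is used to obtain a local-global principle for the closure of a set of objects under extensions and retracts. It was later applied to compactly generated torsion theories in \cite{bon}.

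The only earlier proof known to us is the original one, which has three stages. When $E$ and the morphism sets are countable, $F^Y$ is obtained from an infinite tower of cones that kills the morphisms from $E$ one batch at a time. Next, for countable $R$, a L\"owenheim--Skolem argument provides enough countable non-full triangulated subcategories of $\cu$, and the functors on them are assembled by means of reduced products of categories and functors. Lastly, a second reduced product, over the countable subrings of $R$, removes the restriction on $R$.

We replace all three stages by the formula
$$F^Y=\text{the injective hull of }\ \cu(-,Y)\big/\{\text{morphisms that factor through }E\}.$$
This functor is cohomological because it is injective. It is non-zero at $Y$ because it contains the class of $\id_Y$. It vanishes on $E$ because it is an essential extension of the quotient; checking this takes a few lines. Apart from the Yoneda lemma and the first properties of triangulated categories, we use only the classical existence of injective hulls in functor categories.

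Each ingredient has a history. The device of passing to an injective hull in order to make a functor exact is borrowed from the proof of the Freyd--Mitchell embedding theorem, which builds on \cite{gab}; see \cite[Chapter 7]{freyd}. There one shows that an essential extension of a functor that preserves monomorphisms again preserves monomorphisms, and Step 3 of our proof is modelled on that lemma. It is well known that injective functors on a triangulated category are cohomological; see \cite[\S2]{kr00}. The computation with cones in Step 3 is the one familiar from the construction of Verdier quotients. It shows that a morphism whose cone lies in $E$ becomes an epimorphism modulo the morphisms factoring through $E$. For statements of this kind see \cite[Theorem 2.3]{kz} (rigid subcategories) and \cite[\S2]{og} (extension-closed ones).

The closest general result is the description of the annihilators of cohomological functors as the \emph{saturated} ideals of morphisms; see \cite[\S8]{kr05} and the earlier paper \cite{bel}. The computation just mentioned is a special case of the saturation condition. One could also reach Theorem \ref{main} through that theory, by verifying saturation in full, forming a Serre quotient of the abelianization of $\cu$, and then constructing exact functors from the quotient to $R$-modules. We need none of these steps. Our contribution is the observation that the injective hull displayed above already solves the problem.

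The paper is arranged as follows. In \S\ref{snot} we fix terminology and state the fact about injective hulls that we use. In \S\ref{sproof} we prove Theorem \ref{main} and deduce its version for a single functor. In \S\ref{shull} we recall the short textbook construction of injective hulls. That section contains nothing new and makes no use of triangles or of $E$; it is there so that the whole argument can be checked without consulting any reference.

\section{Notation and conventions}\label{snot}

\begin{itemize}
\item Throughout, $R$ is a commutative unital ring, $\rmod$ is the category of all $R$-modules, and $\cu$ is a small $R$-linear triangulated category. We write $\cu(X,Y)$ for the module of morphisms from $X$ to $Y$.

\item A set $E\subset\obj\cu$ is \emph{extension-closed} if $0\in E$ and if $P\in E$ for every distinguished triangle $e'\to P\to e\to e'[1]$ with $e,e'\in E$. Such a set is closed under finite direct sums. It is \emph{Karoubi-closed} if retracts of its elements lie in $E$. A morphism \emph{factors through $E$} if it factors through some element of $E$.

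\item $\modc$ is the abelian category of $R$-linear functors $\cu^{op}\to\rmod$. Exactness, sums and intersections in it are computed objectwise. For $F$ in $\modc$ and a morphism $g$ of $\cu$ we abbreviate $F(g)$ to $g^*$. The Yoneda lemma identifies $\homm(\cu(-,X),F)$ with $F(X)$.

\item A functor $F$ in $\modc$ is \emph{cohomological} if $F(C)\to F(B)\to F(A)$ is exact for each distinguished triangle $A\to B\to C\to A[1]$. Rotating the triangle then gives a long exact sequence.

\item An inclusion $M\subset F$ in $\modc$ is \emph{essential} if $N\cap M\neq 0$ for every non-zero subfunctor $N\subset F$. If moreover $F$ is an injective object of $\modc$, then $F$ is an \emph{injective hull} of $M$.
\end{itemize}

The following fact holds in any Grothendieck abelian category \cite[Chapter II, \S6]{gab}. A proof for $\modc$ is recalled in \S\ref{shull}.

\begin{pr}\label{hull}
Every object of $\modc$ has an injective hull.
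\end{pr}

\section{Proof of the theorem}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I(X)\subset\cu(X,Y)$ consist of the morphisms that factor through $E$. Since $E$ is closed under finite direct sums, $I(X)$ is an $R$-submodule, and so $I$ is a subfunctor of $\cu(-,Y)$. Put $M=\cu(-,Y)/I$, and write $\bar f\in M(X)$ for the class of $f:X\to Y$. Let $F=F^Y$ be an injective hull of $M$ in $\modc$; in particular, $F$ is $R$-linear.

\smallskip
\emph{Step 1: $F$ is cohomological.} A distinguished triangle $A\to B\to C\to A[1]$ gives an exact sequence $\cu(-,A)\to\cu(-,B)\to\cu(-,C)$. The functor $\homm(-,F)$ is exact, and it turns this sequence into $F(C)\to F(B)\to F(A)$.

\smallskip
\emph{Step 2: $F(Y)\neq0$.} As $Y$ is not a retract of an element of $E$, the class of $\id_Y$ in $M(Y)\subset F(Y)$ is non-zero.

\smallskip
\emph{Step 3: $F$ vanishes on $E$.} Suppose that $e\in E$ and $0\neq x\in F(e)$. The image of the morphism $\cu(-,e)\to F$, $g\mapsto g^*x$, is non-zero, so it meets $M$ non-trivially. Thus there are morphisms $g:X\to e$ and $f:X\to Y$ with
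$$g^*x=\bar f\neq0.$$
Choose a distinguished triangle $W\xrightarrow{w}X\xrightarrow{g}e\to W[1]$. Then $\overline{fw}=(gw)^*x=0$, so $fw$ factors through some morphism $a:W\to e'$ with $e'\in E$. Choose a distinguished triangle $V\xrightarrow{v}W\xrightarrow{a}e'\to V[1]$. Since $av=0$, we have $fwv=0$. Hence $f$ factors through a cone $P$ of $wv$. The cones of $v$ and $w$ are $e'$ and $e$, so the octahedral axiom gives a distinguished triangle
$$e'\to P\to e\to e'[1].$$
Therefore $P\in E$ and $\bar f=0$, a contradiction.
\end{proof}

\begin{rema}
1. The functor $M$ already vanishes on $E$ and is non-zero at $Y$, but it need not be cohomological. For instance, let $\cu$ be the bounded derived category of finitely generated abelian groups, let $E$ consist of the complexes with finite cohomology, and let $Y=\z$. Then $M(\z)=\z$, whereas multiplication by $2$ is invertible on any cohomological functor that vanishes on $E$.

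2. Countability enters \cite{bs} because a tower of cones in $\cu$ has no evident continuation past a limit ordinal; see Remark 2.2 of that paper. This difficulty does not arise above. The only infinite construction takes place in $\modc$, where unions of subobjects exist, while in $\cu$ itself we form just three cones.
\end{rema}

The same construction gives the form of the Nullstellensatz with a single functor (cf.\ \cite[Corollary 3.11]{bs}), and it also determines the morphisms that this functor kills.

\begin{coro}\label{single}
Let $E\subset\obj\cu$ be extension-closed. There is an $R$-linear cohomological functor $F:\cu^{op}\to\rmod$ such that $F(f)=0$ if and only if the morphism $f$ factors through $E$. Its zeros are the retracts of elements of $E$. In particular, if $E$ is also Karoubi-closed, then $E$ is the set of zeros of $F$.
\end{coro}

\begin{proof}
The construction of $F^Y$ and Steps 1 and 3 use only that $E$ is extension-closed, and they apply to every object $Y$. Products of $R$-modules are exact, so $F=\prod_{Y\in\obj\cu}F^Y$ is cohomological. It vanishes on $E$, and hence on all morphisms that factor through $E$. Conversely, if $f:X\to Y$ and $F(f)=0$, then $\bar f=f^*\overline{\id_Y}=0$ in $F^Y(X)$, so $f$ factors through $E$. Taking $f=\id_Y$ gives the assertions on objects.
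\end{proof}

\section{A supplement: the existence of injective hulls}\label{shull}

The argument below is the usual one for modules over a ring.

\begin{proof}[Proof of Proposition \ref{hull}]
Let $M$ be an object of $\modc$. For $Z\in\obj\cu$ consider the functor $Q_Z=\homm_{\z}(\cu(Z,-),\qz)$, with $R$ acting through $\cu(Z,-)$. For $N$ in $\modc$ there is a natural isomorphism
$$\homm_{\z}(N(Z),\qz)\cong\homm(N,Q_Z).$$
It sends a character $\chi$ to the transformation $n\mapsto(t\mapsto\chi(t^*n))$, and its inverse is given by evaluation at $\id_Z$. Since $\qz$ is an injective abelian group, $Q_Z$ is injective. Since characters separate the elements of each $M(Z)$, the functor $M$ embeds into a product $Q$ of functors of the form $Q_Z$, and $Q$ is injective too.

By Zorn's lemma, choose a subfunctor $K\subset Q$ maximal subject to $K\cap M=0$. Then choose a subfunctor $F\subset Q$ maximal subject to $M\subset F$ and $F\cap K=0$.

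The inclusion $M\subset F$ is essential. Indeed, let $N\subset F$ satisfy $N\cap M=0$. As $F\cap K=0$, we get $(K+N)\cap M=0$. The maximality of $K$ gives $N\subset K\cap F=0$.

To see that $F$ is injective, extend the projection $F\oplus K\to F\subset Q$ to an endomorphism $\pi$ of $Q$. The subfunctor $\pi^{-1}(K)$ contains $K$, and it meets $M$ trivially because $\pi$ is the identity on $M$. So $\pi^{-1}(K)=K$, whence $\imm\pi\cap K=\pi(K)=0$. As $\imm\pi\supset F$, the maximality of $F$ gives $\imm\pi=F$. Thus $F$ is a retract of $Q$, and is therefore injective.
\end{proof}

\end{document}
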